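\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[Decomposing controller-stopper problems with jumps]{A short proof of the decomposition of controller-stopper problems with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktar and Zhou showed that a controller-stopper problem in a Brownian filtration enlarged by finitely many jump times and marks can be solved by a backward induction in the Brownian filtration. We give a short proof, for both the cooperative problem and the game. We work on the product of the sample space and the space of jump histories. There the expected payoff is a finite sum, which telescopes against the value functions, and countable pasting replaces measurable selection. The payoff need not be right continuous and the values may be infinite. We also obtain a short proof of the underlying decomposition of stopping times.
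\end{abstract}

\maketitle

\section{Introduction}

A control problem with finitely many jumps can often be solved one jump at a time. Under a conditional density hypothesis, Pham \cite{Pham} carried this out for a fixed horizon, and \cite{JKP} applied the method to investment under multiple defaults. Bayraktar and Zhou \cite{BZ} added a stopper, who either cooperates with the controller or plays against her. Their main result, \cite[Theorem 4.2 and Proposition 4.4]{BZ}, computes the value of either problem by a backward induction in the Brownian filtration. For a related reduction of optimal stopping under a random horizon, see \cite{CA}.

The proof in \cite{BZ} follows the scheme of \cite{Pham}, and we know of no other. It decomposes stopping times by discrete approximation and writes the expected payoff as a nested conditional expectation. It then introduces a second family of value functions, optimized over all later strategies, and compares the two families using a metric on stopping times and measurable selection. The present proof is shorter for three reasons.

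(a) Each component of a stopping time is written down as an infimum over a countable set (Theorem \ref{th:stop}).

(b) The expected payoff is a sum of $n+1$ integrals (Theorem \ref{th:exp}). This sum telescopes against the recursively defined value functions, so the second family is not needed.

(c) Essential suprema are taken in the Brownian path and the jump history together. Nearly optimal strategies then come from pasting a sequence (Lemma \ref{le:paste}), and this one lemma serves both players.

The main result is Theorem \ref{th:main}. Its proof uses no result of \cite{BZ} or \cite{Pham}, no topology on the strategies, and no right continuity of the payoff. Two points that are implicit in \cite{BZ} have to be made explicit. The first is that admissible strategies can be pasted, and that the state process respects pasting. The selection step of \cite{BZ} uses this for uncountable families. We need it for countable ones, and without it the theorem is false. The second is the meaning of a value function at a random state. Section \ref{sec:compare} gives the counterexample and reconciles our value functions with those of \cite{BZ}. The reflected BSDEs of the application in \cite[Section 5]{BZ} are not revisited.

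Several ingredients are borrowed. The trace argument behind (a) is classical for one random time; see \cite[Lemme 4.4]{Jeulin} and \cite[Chapter XX]{DMM}. The product space goes back to Jacod \cite{Jacod}, and Esmaeeli and Imkeller \cite{EI} use stopping times and essential suprema on it for an initial enlargement. Pasting is a standard substitute for selection \cite{ElK}, developed in \cite{JKZ} for discrete-time problems with random states. Telescoping is the usual verification argument of dynamic programming. The splitting of optional processes, studied in \cite{Song}, will not be needed, since the data of the problem are given by their components.

\subsection{Probabilistic setup}
Let $\mathbb F=(\F_t)_{t\ge0}$ be a Brownian filtration, augmented by the null sets of a complete probability space. The jump times are finite random times $\zeta_1\le\dots\le\zeta_n$, and the marks $\ell_1,\dots,\ell_n$ take values in a Borel subset $E$ of a Euclidean space. Set $\zeta_0=0$, $\zeta_{n+1}=\infty$ and
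\[
\G^k_t=\F_t\vee\sigma\big(1_{\{\zeta_i\le s\}},\ \ell_i1_{\{\zeta_i\le s\}}:\ s\le t,\ i\le k\big),\qquad k=0,\dots,n.
\]
We write $\mathbb G^k=(\G^k_t)_{t\ge0}$ and $\mathbb G=\mathbb G^n$. These filtrations need not be right continuous.

\subsection{Notation}
\begin{itemize}
\item $H_k$ is the set of histories $h=(\theta_1,e_1,\dots,\theta_k,e_k)$ with $0\le\theta_1\le\dots\le\theta_k$ and $e_i\in E$, and $\B_k$ is its Borel $\sigma$-algebra. $H_0$ is a single point, $\theta_0=0$ and $\theta_{n+1}=\infty$.
\item $\Omega_k=\Omega\times H_k$ carries the $\sigma$-algebra $\F_\infty\otimes\B_k$. Functions on $\Omega_k$ are also regarded as functions on $\Omega_{k+1}$.
\item For $f$ on $\Omega_k$, put $\widehat f(\omega)=f(\omega,\zeta_1(\omega),\ell_1(\omega),\dots,\zeta_k(\omega),\ell_k(\omega))$, and likewise for sets. If $B\in\F_t\otimes\B_k$ and $B\subset\{\theta_k\le t\}$, then $\widehat B\in\G^k_t$.
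\item $\mathbb F^k$ is the filtration $\F^k_t=\bigcap_{s>t}\F_s\otimes\B_k$ on $\Omega_k$, and $\Sigma_k=\F^k_{\theta_k}$. Note that $\Sigma_k\subset\Sigma_{k+1}$.
\item A \emph{$k$-time} is an $\mathbb F^k$-stopping time $\sigma\ge\theta_k$. The stopping property means that $\{\sigma<t\}\in\F_t\otimes\B_k$ for all $t$. In particular $\sigma(\cdot,h)$ is an $\mathbb F$-stopping time for each $h$.
\end{itemize}

\section{Decomposition of $\mathbb G$-stopping times}

This section proves the stopping time decomposition of \cite[Section 2]{BZ}. No density is assumed yet. Given random times $\rho^k\ge\zeta_k$, we write $\tau\sim(\rho^0,\dots,\rho^n)$ if $\tau=\rho^k$ for the first $k$ such that $\rho^k<\zeta_{k+1}$, and $\tau=\infty$ when there is none. Since $\zeta_k\le\rho^k$, this first index equals $k$ exactly on $\{\zeta_k\le\tau<\zeta_{k+1}\}$.

\begin{theorem}\label{th:stop}
A random time $\tau$ is a $\mathbb G$-stopping time if and only if $\tau\sim(\rho^0,\dots,\rho^n)$ for some $\mathbb G^k$-stopping times $\rho^k\ge\zeta_k$. One can take $\rho^k=\widehat\tau^k$ for a $k$-time $\tau^k$, with $\tau^k\le T\vee\theta_k$ if $\tau$ is bounded by a constant $T$.
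\end{theorem}

\begin{proof}
Suppose $\tau\sim(\rho^0,\dots,\rho^n)$. As $\{\rho^k<\zeta_{k+1}\}\in\G_{\rho^k}$, the time equal to $\rho^k$ on this event and to $\infty$ elsewhere is a $\mathbb G$-stopping time. The minimum of these $n+1$ times is $\tau$.

Conversely, let $\tau$ be a $\mathbb G$-stopping time, fix $k$, and put $\tau'=\tau\vee\zeta_k$. It suffices to find a $k$-time $\tau^k$ such that $\widehat\tau^k$ is a $\mathbb G^k$-stopping time and
\begin{equation}\label{eq:agree}
\widehat\tau^k\wedge\zeta_{k+1}=\tau'\wedge\zeta_{k+1}.
\end{equation}
Indeed, \eqref{eq:agree} gives $\widehat\tau^k\ge\zeta_{k+1}$ on $\{\tau\ge\zeta_{k+1}\}$ and $\widehat\tau^k=\tau$ on $\{\zeta_k\le\tau<\zeta_{k+1}\}$. If $\tau\le T$, truncation at $T\vee\theta_k$ preserves all these properties.

\medskip
\noindent\textbf{Step 1: construction.} Let $D\subset[0,\infty)$ be a countable dense set containing the finite atoms of the law of $\tau'$. On $\{r<\zeta_{k+1}\}$ the generators of $\G_r$ that involve later jumps vanish. So for $r\in D$ there is $B_r\in\F_r\otimes\B_k$, which we may take inside $\{\theta_k\le r\}$, such that $\widehat B_r$ and $\{\tau'\le r\}$ agree on $\{r<\zeta_{k+1}\}$. Define
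\[
\sigma(\omega,h)=\inf\{r\in D:\ (\omega,h)\in B_r\}.
\]
Then $\{\sigma<t\}=\bigcup_{r\in D,\,r<t}B_r$, so $\sigma$ is a $k$-time. For $t\le\zeta_{k+1}$ we have $\widehat\sigma<t$ if and only if $\tau'<t$. Hence $\sigma$ satisfies \eqref{eq:agree}.

\medskip
\noindent\textbf{Step 2: atoms.} Since $\mathbb G^k$ may fail to be right continuous, we must also arrange that $\{\widehat\tau^k=t\}\in\G^k_t$. Put $B_a=\emptyset$ for $a\notin D$, and let $S$ be the union of the sets $\{\sigma=a\}\setminus B_a$ over the finite atoms $a$ of the law of $\widehat\sigma$. The event $N=\widehat S\cap\{\widehat\sigma<\zeta_{k+1}\}$ is null, because on it $\tau'=\widehat\sigma$ takes countably many values, none of them in $D$.

Set $\tau^k=\infty$ on $S\setminus(N\times H_k)$ and $\tau^k=\sigma$ elsewhere. This is a $k$-time, so $\{\widehat\tau^k<t\}\in\G^k_t$, and \eqref{eq:agree} still holds. If $t$ is not an atom of $\widehat\sigma$, then $\{\widehat\tau^k=t\}$ is null. If it is, this event equals $\widehat B_t\setminus\{\widehat\sigma<t\}$ up to a subset of $N$. In both cases it belongs to $\G^k_t$.
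\end{proof}

\section{Decomposition of expectations}

The aim of this section is Theorem \ref{th:exp}, which writes a stopped expectation as a finite sum. Equip $\Omega_k$ with the $\sigma$-finite measure
\[
m_k=\Pb\otimes\lambda_k,\qquad \lambda_k(dh)=d\theta_1\,\eta(de_1)\cdots d\theta_k\,\eta(de_k),
\]
where each $\eta(de_i)$ is a probability measure that may depend measurably on the earlier jumps. ``Almost everywhere'' on $\Omega_k$ refers to $m_k$. From now on we make the assumption of \cite{BZ}.

\medskip
\noindent\textbf{Standing Assumption.} Given $\F_t$, the jump times and marks have a density $\alpha_t$ with respect to $\lambda_n$. It is an $\mathbb F$-optional process depending measurably on $h$, it is right continuous in $t$, and $\int\sup_t\alpha_t\,dm_n<\infty$.

\medskip
Thus, for nonnegative $\F_t\otimes\B_n$-measurable $f$,
\begin{equation}\label{eq:dens}
\E[\widehat f\,]=\int f\alpha_t\,dm_n.
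\end{equation}
For $t\ge\theta_k$, let $\alpha^k_t$ be the integral of $\alpha_t1_{\{\theta_{k+1}>t\}}$ over the last $n-k$ jumps; in particular $\alpha^n=\alpha$. For $Y$ on $\Omega_{k+1}$, define a function on $\Omega_k$ by
\[
I_tY=\int_{\theta_k}^{t\vee\theta_k}\!\!\int_E Y\,\eta(de_{k+1})\,d\theta_{k+1}.
\]

Let $\E_k$ be conditional expectation given $\Sigma_k$ under $m_k$. It is computed in the Brownian filtration: each measurable $f\ge0$ admits a $\Sigma_k$-measurable $g$ with
\begin{equation}\label{eq:section}
g(\cdot,h)=\E[f(\cdot,h)\mid\F_{\theta_k}]\quad\text{a.s., for every }h,
\end{equation}
and $g=\E_kf$ by Fubini's theorem. For $f=1_{A\times C}$ take $g=M_{\theta_k}1_C$, where $M_t=\Pb(A\mid\F_t)$ is right continuous. The general case follows by monotone classes, as in \cite{SY}.

Given $k$-times $\tau^k$, $k=0,\dots,n$, put $C_0=\Omega$ and
\[
C_k=\{\theta_1\le\tau^0,\ \dots,\ \theta_k\le\tau^{k-1}\}\in\Sigma_k.
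\]
This is the set on which the $k$-th jump is reached. For $Y$ nonnegative or integrable, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_{C_k}\E_k[I_{\tau^k}Y]\,dm_k=\int_{C_{k+1}}Y\,dm_{k+1}.
\end{equation}
Throughout, payoffs at time $\infty$ are zero.

\begin{theorem}\label{th:exp}
Let $Z^k$ be $\mathbb F^k$-progressive processes, all nonnegative or all bounded, and let $Z=\widehat Z^k$ on $[\zeta_k,\zeta_{k+1})$. If $\tau\sim(\widehat\tau^0,\dots,\widehat\tau^n)$, then
\begin{equation}\label{eq:sum}
\E[Z_\tau]=\sum_{k=0}^n\int_{C_k}Z^k_{\tau^k}\,\alpha^k_{\tau^k}\,dm_k.
\end{equation}
\end{theorem}

\begin{proof}
By linearity and monotone convergence we may assume that the $Z^k$ are bounded and nonnegative. We have $Z_\tau=\sum_k\widehat f_k$, where $f_k=1_{C_k}1_{\{\tau^k<\theta_{k+1}\}}Z^k_{\tau^k}$ is $\F^n_{\tau^k}$-measurable. Let $\sigma_j=2^{-j}(\lfloor2^j\tau^k\rfloor+1)$. For each finite value $t$ of $\sigma_j$, the function $f_k1_{\{\sigma_j=t\}}$ is $\F_t\otimes\B_n$-measurable, because $\tau^k<t$ on this set. Summing \eqref{eq:dens} over these $t$, and then using dominated convergence, we get
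\[
\E[\widehat f_k]=\int f_k\,\alpha_{\sigma_j}\,dm_n\longrightarrow\int f_k\,\alpha_{\tau^k}\,dm_n\qquad(j\to\infty).
\]
Integrating out the last $n-k$ jumps gives the $k$-th term of \eqref{eq:sum}.
\end{proof}

Together with \eqref{eq:fubini}, this gives the backward formula of \cite[Theorem 3.3]{BZ}. The process $Z$ need not be right continuous, since only the time argument of $\alpha$ was moved.

\begin{remark}\label{re:all}
Under the Standing Assumption, $\widehat\sigma$ is a $\mathbb G^k$-stopping time for every $k$-time $\sigma$. Indeed, $S=\{\sigma\le t\}\in\F_{t+1}\otimes\B_k$ has its sections in $\F_t$. The construction of \eqref{eq:section}, with $t$ in place of $\theta_k$, gives an $\F_t\otimes\B_k$-measurable $g$ with $g(\cdot,h)=1_S(\cdot,h)$ a.s.\ for each $h$. By \eqref{eq:dens} at time $t+1$, the event $\widehat S$ is a.s.\ equal to $\{\widehat g=1,\ \zeta_k\le t\}\in\G^k_t$. In view of Theorem \ref{th:stop}, tuples of $k$-times therefore describe exactly the $\mathbb G$-stopping times.
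\end{remark}

\section{Decomposition of $\mathbb G$-controller-stopper problems}

We now state and prove the main result, Theorem \ref{th:main}. Fix $T\in(0,\infty]$. The data are the following, for $k=0,\dots,n$.

\begin{itemize}
\item \emph{Strategies.} A $k$-control is an $\mathbb F$-predictable process depending measurably on $h\in H_k$, with values in a given subset $A^k$ of a Euclidean space. It acts after $\theta_k$, and its values on $[0,\theta_k]$ are fixed once and for all. We are given a nonempty set $\mathcal S^k$ of admissible pairs $(\pi,\tau)$, where $\pi$ is a $k$-control and $\tau$ is a $k$-time with $\tau\le T$ on $\{\theta_k\le T\}$. Let $\mathcal A^k$ be the set of controls that occur, and $\mathcal T^k(\pi)=\{\tau:(\pi,\tau)\in\mathcal S^k\}$. Product sets $\mathcal S^k=\mathcal A^k\times\mathcal T^k$ are a special case.

\item \emph{Dynamics.} A $k$-state is a $\Sigma_k$-measurable map $\xi:\Omega_k\to\mathbb R^d$. For each $k$-state $\xi$ and $\pi\in\mathcal A^k$ we are given an $\mathbb F^k$-progressive process $X^{k,\xi,\pi}$, equal to $\xi$ at time $\theta_k$.

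\item \emph{Jumps.} For $k<n$, the next jump produces the $(k+1)$-state
\[
\xi^\pi=\Gamma^{k+1}_{\theta_{k+1}}\big(X^{k,\xi,\pi}_{\theta_{k+1}},\pi_{\theta_{k+1}},e_{k+1}\big),
\]
where $\Gamma^{k+1}$ is $\mathbb F$-predictable, jointly measurably with its other arguments.

\item \emph{Payoffs.} $U^k_t(x)$ is $\mathbb F$-optional, jointly measurably with $(h,x)$. The $U^k$ are all bounded, all nonnegative, or all nonpositive.
\end{itemize}

A strategy is a tuple $(\pi^k,\tau^k)_{k=0}^n$ of admissible pairs. It generates the states $\xi_0=x$ and $\xi_{k+1}=\xi_k^{\pi^k}$, which do not depend on the stopping times. Its expected payoff is
\[
J=\E[Z_\tau],\qquad\text{where } Z^k_t=U^k_t\big(X^{k,\xi_k,\pi^k}_t\big)\ \text{ and }\ \tau\sim(\widehat\tau^0,\dots,\widehat\tau^n).
\]
This is the quantity $\E[U_\tau(X^{x,\pi}_\tau)]$ of \cite{BZ}. The pasting hypotheses mentioned in the introduction are the following, for $k\ge1$.

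\begin{itemize}
\item[\textbf{(P)}] If $(B_j)$ is a countable partition of $\Omega_k$ into sets of $\Sigma_k$ and $(\pi_j,\tau_j)\in\mathcal S^k$, then the pair equal to $(\pi_j,\tau_j)$ on each $B_j$ belongs to $\mathcal S^k$.
\item[\textbf{(L)}] If $\pi=\pi'$ on $B\in\Sigma_k$ and $\xi=\xi'$ a.e.\ on $B$, then $X^{k,\xi,\pi}$ and $X^{k,\xi',\pi'}$ have the same paths a.e.\ on $B$.
\end{itemize}

Given the value $V^{k+1}$ after the next jump, define the one-step reward
\begin{equation}\label{eq:R}
R^k(\xi,\pi,\tau)=\E_k\Big[U^k_\tau\big(X^{k,\xi,\pi}_\tau\big)\,\alpha^k_\tau+I_\tau V^{k+1}(\xi^\pi)\Big],
\end{equation}
where the last term is absent for $k=n$. Essential suprema and infima below are taken under $m_k$. For $k=0$ they are ordinary suprema and infima of numbers, since $\F_0$ is trivial.

\begin{theorem}\label{th:main}
Assume \textup{(P)} and \textup{(L)}, and let $x\in\mathbb R^d$.
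\begin{itemize}
\item[(i)] Define $V^n,\dots,V^0$ by \eqref{eq:R} and
\[
V^k(\xi)=\esssup_{(\pi,\tau)\in\mathcal S^k}R^k(\xi,\pi,\tau).
\]
Then $V^0(x)$ is the supremum of $J$ over all strategies.
\item[(ii)] Define $V^n,\dots,V^0$ instead by \eqref{eq:R} and
\[
V^k(\xi)=\esssup_{\pi\in\mathcal A^k}L^k(\xi,\pi),\qquad L^k(\xi,\pi)=\essinf_{\tau\in\mathcal T^k(\pi)}R^k(\xi,\pi,\tau).
\]
Then $V^0(x)=\sup_{(\pi^k)}\inf_{(\tau^k)}J$.
\end{itemize}
\end{theorem}

All these quantities are well defined. If the $U^k$ have one sign, then so do $R^k$, $L^k$ and $V^k$. If $|U^k|\le c$, let $\beta^k$ be the integral of $\sup_t\alpha_t$ over the last $n-k$ jumps. By backward induction, $|R^k|$, $|L^k|$ and $|V^k|$ are then bounded by the integrable function $b_k=\E_k[c\beta^k+I_\infty b_{k+1}]$, where $b_{n+1}=0$.

Call a nonempty family of $\Sigma_k$-measurable functions with values in $[-\infty,\infty]$ \emph{stable} if it is closed, up to null sets, under pasting along countable partitions in $\Sigma_k$. Call $C\subset\Omega_k$ a \emph{segment} if $C=\{\theta_k\le\sigma\}$ for some measurable $\sigma$ on $\Omega_{k-1}$. Each $C_k$ with $k\ge1$ is a segment: take $\sigma=\tau^{k-1}$ on $C_{k-1}$ and $\sigma=-1$ elsewhere.

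\begin{lemma}\label{le:paste}
Let $k\ge1$, let $\mathcal Y$ be stable with essential supremum $Y^*$, and let $\eps>0$. There is a single $Y\in\mathcal Y$ such that
\[
\int_CY\,dm_k\ge\int_CY^*\,dm_k-\eps
\]
for every segment $C$ on which both integrals are defined.
\end{lemma}

\begin{proof}
Let $D=\{Y^*=\infty\}$ and $\Lambda_t=I_t1_D$. Define a target $g$ by $g=Y^*-\eps e^{-\theta_k}$ off $D$, and $g=1/\Lambda_{\theta_k}$ on $D$, with $1/0$ read as $0$. The process $\Lambda$ is continuous, and it is $\mathbb F^{k-1}$-adapted because $D\cap\{\theta_k<t\}\in\F_t\otimes\B_k$. So $g$ is $\Sigma_k$-measurable.

An essential supremum is the supremum of a countable subfamily \cite[Proposition VI-1-1]{Neveu}, say $Y^*=\sup_jY_j$. Almost everywhere, some $Y_j$ is at least $g$. Pasting according to the first such $j$ gives $Y\in\mathcal Y$ with $Y\ge g$ a.e.

Let $C=\{\theta_k\le\sigma\}$. If $C\cap D$ is null, the claim follows from $\int e^{-\theta_k}dm_k=1$. Otherwise $\{\Lambda_\sigma>0\}$ has positive measure, and on this set
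\[
I_\sigma(g1_D)=\int_0^{\Lambda_\sigma}\frac{du}{u}=\infty.
\]
Then $\int_CY^+dm_k=\infty$, and the claim holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\textbf{Step 1: stability.} Let $k\ge1$ and $B\in\Sigma_k$. We show by backward induction that $V^k(\xi)=V^k(\xi')$ a.e.\ on $B$ whenever $\xi=\xi'$ a.e.\ on $B$. Let $(\pi,\tau)=(\pi',\tau')$ on $B$. By (L), the two state processes, and hence the two next states, agree a.e.\ on $B$. Since $B\in\Sigma_{k+1}$, the induction hypothesis applies and gives
\begin{equation}\label{eq:local}
R^k(\xi,\pi,\tau)=R^k(\xi',\pi',\tau')\quad\text{a.e.\ on }B.
\end{equation}
Taking $(\pi',\tau')=(\pi,\tau)$ and optimizing completes the induction.

By \eqref{eq:local} and (P), the rewards $R^k(\xi,\pi,\tau)$ form a stable family, whether $(\pi,\tau)$ ranges over $\mathcal S^k$ or only $\tau$ ranges over $\mathcal T^k(\pi)$. If $\pi=\pi'$ on $B$, then (P) shows that $\mathcal T^k(\pi)$ and $\mathcal T^k(\pi')$ have the same restrictions to $B$. So $L^k(\xi,\pi)=L^k(\xi,\pi')$ a.e.\ on $B$, and $\{L^k(\xi,\pi):\pi\in\mathcal A^k\}$ is stable too.

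\medskip
\noindent\textbf{Step 2: telescoping.} For any strategy, put $v_{n+1}=0$ and
\[
u_k=\int_{C_k}Z^k_{\tau^k}\alpha^k_{\tau^k}\,dm_k,\qquad
v_k=\int_{C_k}V^k(\xi_k)\,dm_k,\qquad
r_k=\int_{C_k}R^k(\xi_k,\pi^k,\tau^k)\,dm_k.
\]
By Theorem \ref{th:exp} and \eqref{eq:fubini},
\[
J=u_0+\dots+u_n,\qquad r_k=u_k+v_{k+1},\qquad r_0=R^0(x,\pi^0,\tau^0).
\]
These numbers are all finite or all of one sign. Successive substitution therefore gives, for $\eps\ge0$,
\begin{align}
r_k\ge v_k-\eps\ \text{ for all }k\ge1\quad&\Longrightarrow\quad J\ge R^0(x,\pi^0,\tau^0)-n\eps,\label{eq:low}\\
r_k\le v_k+\eps\ \text{ for all }k\ge1\quad&\Longrightarrow\quad J\le R^0(x,\pi^0,\tau^0)+n\eps.\label{eq:up}
\end{align}

\medskip
\noindent\textbf{Step 3: conclusion.} Let $\eps>0$.

(i) Every strategy has $r_k\le v_k$, so $J\le V^0(x)$ by \eqref{eq:up}. Conversely, fix $(\pi^0,\tau^0)$. For $k=1,\dots,n$ in turn, Lemma \ref{le:paste} provides $(\pi^k,\tau^k)$ with $r_k\ge v_k-\eps$. By \eqref{eq:low}, $\sup J\ge R^0(x,\pi^0,\tau^0)-n\eps$. Let $\eps\downarrow0$ and optimize over $(\pi^0,\tau^0)$.

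(ii) Fix $\pi^0$. For $k=1,\dots,n$ in turn, choose $\pi^k$ by applying Lemma \ref{le:paste} to the family $L^k(\xi_k,\cdot)$. This choice works for all segments, and $R^k\ge L^k$. So $r_k\ge v_k-\eps$ whatever the stopping times are, and \eqref{eq:low} gives $\inf_{(\tau^k)}J\ge L^0(x,\pi^0)-n\eps$. Hence $\sup\inf J\ge V^0(x)$.

Conversely, fix all the controls and $\tau^0$. For $k\ge1$, choose $\tau^k$ by applying Lemma \ref{le:paste} to the family $-R^k(\xi_k,\pi^k,\cdot)$. Then $r_k\le\int_{C_k}L^k(\xi_k,\pi^k)\,dm_k+\eps\le v_k+\eps$. Apply \eqref{eq:up}, let $\eps\downarrow0$, and minimize over $\tau^0$ to get $\inf_{(\tau^k)}J\le L^0(x,\pi^0)\le V^0(x)$.
\end{proof}

\section{Relation to the original formulation and its application}\label{sec:compare}

This section compares Theorem \ref{th:main} with the statements in \cite{BZ}. Nothing here is used in the proofs above.

\subsection{The pasting hypotheses}
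Hypothesis (P) holds when all controls and all $\mathbb G$-stopping times bounded by $T$ are allowed; see Remark \ref{re:all}. Hypothesis (L) holds for controlled stochastic differential equations with Lipschitz coefficients, by uniqueness and the local property of stochastic integrals. The proof in \cite{BZ} uses both when it takes a strategy selected $\omega$ by $\omega$ to be admissible and nearly optimal.

Separability of the admissible sets cannot replace (P). Take $n=1$, $T=2$ and no control. Let $\zeta_1$ be uniform on $[0,1]$ and $\ell_1$ uniform on $\{1,2\}$, independent of each other and of $\F_\infty$. Put
\[
\mathcal T^0=\{2\},\qquad\mathcal T^1=\{1\vee\theta_1,\ 2\vee\theta_1\},\qquad U^0=0,\qquad U^1_t=1_{[e_1,e_1+1)}(t).
\]
Both strategies earn $1/2$, whereas the recursion gives $V^1=\alpha$ and $V^0=1$.

\subsection{Value functions at a random state}
In \cite{BZ}, the value $\bar V^k(x,h)$ is an essential supremum under $\Pb$ for each fixed $(x,h)$, and a random state $\xi$ is then inserted for $x$. Arbitrary versions will not do: if $\xi$ has no atoms, each version can be altered on the null set $\{\xi=x\}$, which changes the result everywhere. We have therefore used the value of the problem started from $\xi$.

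The next proposition shows that this is what insertion gives for suitable versions. It covers rewards that are continuous on a separable set of strategies, and also the case where selected strategies are admissible, as in the proof in \cite{BZ}.

\begin{proposition}\label{pr:version}
Let $M$ be a separable metric space. For $a\in M$, let $r(x,a)=r(x,a,\omega,h)$ be $\B(\mathbb R^d)\otimes\Sigma_k$-measurable in $(x,\omega,h)$. Assume one of the following.
\begin{itemize}
\item[(a)] For every $k$-state $\xi$ and every $h$, the map $a\mapsto r(\xi,a)(\cdot,h)$ is continuous in probability.
\item[(b)] $M$ is a Souslin space and $r$ is jointly measurable. For every $\Sigma_k$-measurable $a(\cdot):\Omega_k\to M$ there is $a'\in M$ with $r(\xi,a')(\cdot,h)=r(\xi,a(\cdot))(\cdot,h)$ a.s.\ for all $\xi$ and $h$.
\end{itemize}
Then there is a function $v(x,\omega,h)$ such that, for every $k$-state $\xi$ and every $\sigma$-finite measure $\nu$ on $H_k$, we have $v(\xi)=\esssup_{a\in M}r(\xi,a)$ under $\Pb\otimes\nu$.
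\end{proposition}

\begin{proof}
In case (a), put $v(x)=\sup_jr(x,a_j)$ for a dense sequence $(a_j)$. For each $a$ and $h$, continuity gives $r(\xi,a)(\cdot,h)\le v(\xi)(\cdot,h)$ a.s., and Fubini's theorem completes the argument.

In case (b), put $v(x)=\sup_ar(x,a)$ and $\mu=\Pb\otimes\nu$. We use \cite[Theorems III.22 and III.23]{CV}: a set in $\Sigma_k\otimes\B(M)$ has a $\mu$-measurable projection, and it has a $\Sigma_k$-measurable section over $\mu$-almost all of that projection. In particular $v(\xi)$ is $\mu$-measurable. Let $Y$ be the essential supremum. The set $\{(\omega,h,a):r(\xi,a)>Y\}$ projects onto $\{v(\xi)>Y\}$. If this projection were not null, a section would give $a'\in M$ with $r(\xi,a')>Y$ on a set of positive measure, a contradiction. Hence $v(\xi)\le Y$ a.e., and the reverse inequality is clear.
\end{proof}

Let $r$ be a version of the one-step reward into which random states may be inserted, as the recursion of \cite{BZ} presupposes. Taking $\xi=x$ and $\nu=\delta_h$ shows that $v(x,\cdot,h)$ is a version of $\bar V^k(x,h)$. Taking $\nu=\lambda_k$ shows that $v(\xi)=V^k(\xi)$. So, when (a) or (b) holds at each level, the two recursions coincide. For the game, the proposition is applied to the stopper, with signs reversed, and then to the controller.

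\subsection{Indifference pricing}
The integrability conditions imposed in \cite[Section 5]{BZ} need not survive countable pasting. This is no obstacle, because (P) and (L) served only to produce the choices in Step 3. If the one-step problems have admissible optimizers in (i), or admissible saddle points in (ii), these can be used instead, with $\eps=0$. Such strategies are what \cite[Theorems 5.4 and 5.8]{BZ} provide. For the exponential utility $-e^{-px}$ considered there, the initial wealth enters only through the factor $e^{-p\xi}$, so the same strategies serve for every random state.

\end{document}
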